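\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\FF}{\mathscr{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[Relative $k$-fold mixing which is not $(k+1)$-fold]{Extensions of a given system which are relatively $k$-fold mixing but not $(k+1)$-fold mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge2$, every ergodic system with an aperiodic partially rigid factor has an extension which is relatively mixing of order $k$ but not of order $k+1$. These are exactly the bases over which the failure can be maximal on asymptotically invariant sets. Weaker failures occur over bases which have no partially rigid factor and are arbitrarily close to being mixing, and, in the almost-sure sense, over every aperiodic base.
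\end{abstract}

\maketitle

\section{Relative mixing and rigidity of the base}

\subsection{Mixing of order $k$ relative to a factor}

Throughout, $S$ is an ergodic automorphism of a Lebesgue probability space $(X,\HH,\mu)$, called the \emph{base}. When $T$ is an extension of $S$, we regard $\HH$ as an invariant $\sigma$-algebra of $T$, and we still write $\mu$ for the invariant measure.

\begin{defi}
The extension $T$ is \emph{relatively $k$-fold mixing} if, for all bounded measurable functions $g_1,\dots,g_k$,
\begin{equation}\label{eq:mix}
\EE\Bigl(\prod_{i=1}^k g_i\circ T^{t_i}\Bigm|\HH\Bigr)-\prod_{i=1}^k\EE\bigl(g_i\circ T^{t_i}\bigm|\HH\bigr)\longrightarrow0
\end{equation}
in probability (equivalently, in $L^1$) as $\min_{i\ne i'}|t_i-t_{i'}|\to\infty$.
\end{defi}

It is equivalent to ask this for indicator functions only. A relatively twofold mixing extension is ergodic, because its invariant functions are $\HH$-measurable.

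De la Rue \cite{dlR04} proved that relative twofold mixing does not imply relative threefold mixing. His base is the triadic odometer. He observed that Chacon's transformation can be used as well, and asked about mixing bases. We study here all orders $k$, and the question of which bases can occur.

\subsection{Rigid factors and maximal failure}

A \emph{spreading sequence} is a sequence of tuples of integers $a(n)=(a_0(n),\dots,a_k(n))$, $n\ge1$, such that
$$0=a_0(n)<a_1(n)<\dots<a_k(n),\qquad \min_j\,\bigl(a_{j+1}(n)-a_j(n)\bigr)\longrightarrow\infty .$$
For $\delta>0$, a factor $\FF\subset\HH$ is \emph{$\delta$-rigid along $(a(n))$} if
$$\forall A\in\FF,\qquad \liminf_{n\to\infty}\ \mu\Bigl(\bigcap_{j=0}^kS^{-a_j(n)}A\Bigr)\ \ge\ \delta\,\mu(A).$$
As usual, $\FF$ is \emph{partially rigid} if this holds for some $\delta>0$ and some spreading sequence of pairs $(0,b(n))$, and \emph{rigid} if one can take $\delta=1$. By ergodicity, a factor is either finite or nonatomic; in the second case we call it \emph{aperiodic}.

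\begin{theorem}\label{thm:exist}
If $S$ has an aperiodic partially rigid factor, then for every $k\ge2$ it has an ergodic extension which is relatively $k$-fold mixing but not relatively $(k+1)$-fold mixing.
\end{theorem}

This covers all odometers and irrational rotations, Chacon's transformation, a generic automorphism, every nontrivial totally ergodic system which is not mildly mixing, and every ergodic extension of these.

The failure we obtain is of a strong kind, for which the hypothesis is also necessary. Call sets $E_n\in\HH$ \emph{asymptotically invariant} if $\mu(E_n\triangle S^{-1}E_n)\to0$.

\begin{defi}\label{def:max}
Relative $(k+1)$-fold mixing \emph{fails maximally, with weight $\delta>0$}, along the spreading sequence $(a(n))$, if there are complex functions $f_0,\dots,f_k$ with $|f_j|=1$ and $\EE(f_j|\HH)=0$, and asymptotically invariant sets $E_n\in\HH$ with $\mu(E_n)\to\delta$, such that
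$$\int_{E_n}\Bigl(1-\Bigl|\EE\Bigl(\prod_{j=0}^kf_j\circ T^{a_j(n)}\Bigm|\HH\Bigr)\Bigr|\Bigr)\,d\mu\longrightarrow0 .$$
\end{defi}

The example of \cite{dlR04} is of this kind, with $k=2$ and weight $1/3$: take for $E_n$ the first column of its $n$-th tower. Weight $1$ simply means that the modulus of the conditional correlation tends to $1$ in probability.

\begin{theorem}\label{thm:char}
Let $k\ge2$.
\begin{enumerate}
\item $S$ has a relatively $k$-fold mixing extension in which relative $(k+1)$-fold mixing fails maximally if and only if $S$ has an aperiodic partially rigid factor.
\item It has such an extension with weight $1$ if and only if it has an aperiodic rigid factor.
\item If an aperiodic factor of $S$ is $\delta$-rigid along a spreading sequence of $(k+1)$-tuples, then the failure can be obtained along a subsequence of this sequence, with weight at least $\delta$.
\end{enumerate}
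\end{theorem}

\subsection{Bases without rigidity}

The solution of Rokhlin's problem in the recent preprint \cite{OAI} implies that a mixing base is impossible in Theorem~\ref{thm:exist} (see Section~\ref{sec:comments}; none of our theorems depends on that work). The next result shows that one can come arbitrarily close to a mixing base. It also shows that partial rigidity is no longer necessary if asymptotic invariance is dropped from Definition~\ref{def:max}.

\begin{theorem}\label{thm:poisson}
Let $k\ge2$ and $\varepsilon>0$. There is an ergodic system $S$ with no nontrivial partially rigid factor, satisfying
\begin{equation}\label{eq:eps}
\limsup_{t\to\infty}\Bigl|\int g\cdot g'\circ S^t\,d\mu\Bigr|\le\varepsilon\,\|g\|_2\|g'\|_2\quad\text{for all $g,g'\in L^2$ of mean zero,}
\end{equation}
which has an extension that is relatively $k$-fold mixing but not relatively $(k+1)$-fold mixing.
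\end{theorem}

A second notion of relative mixing, due to Rahe, is discussed in \cite{dlR04}. It asks for almost-sure convergence in \eqref{eq:mix}, for functions of finitely many coordinates of a given process. For this notion every aperiodic base works, including the mixing ones. We write $y|_s^t$ for the block $(y_s,\dots,y_t)$.

\begin{theorem}\label{thm:as}
Let $S$ be aperiodic and $k\ge2$. There is an extension $T$, generated by $\HH$ and a process $y_t=y_0\circ T^t$ with values in a compact metrizable group, with the following properties.
\begin{enumerate}
\item For every $\ell\ge1$, any $k$ blocks $y|_{t_i}^{t_i+\ell}$ with $|t_i-t_{i'}|>(4k+5)\ell$ for $i\ne i'$ are conditionally independent given $\HH$.
\item There are $\pm1$-valued functions $f_0,\dots,f_k$ of $y_0$, with $\EE(f_j|\HH)=0$, such that almost surely
$\EE\bigl(\prod_{j=0}^kf_j\circ T^{jn}\bigm|\HH\bigr)=1$ for infinitely many $n$.
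\end{enumerate}
\end{theorem}

\section{Extensions which are relatively $k$-fold mixing but not relatively $(k+1)$-fold mixing}\label{sec:constr}

We fix $k\ge2$ and a spreading sequence $(a(n))$ of $(k+1)$-tuples.

\subsection{The base}

The only data that we take from the base are measurable functions $h_m\colon X\to\ZZ$, $m\ge0$, with $h_0=0$. We call them \emph{clocks}; the model is the height of a point in the $m$-th tower of an odometer. Given clocks, let $D_n$ be the set of $x\in X$ such that, for all $0\le j\le k$,
\begin{equation}\label{eq:clock}
h_m(S^{a_j(n)}x)=\begin{cases}h_m(x)&\text{for all }m<n,\\ h_m(x)+a_j(n)&\text{for all }m\ge n.\end{cases}
\end{equation}

\begin{lemma}\label{lem:clocks}
Suppose that an aperiodic factor $\FF$ is $\delta$-rigid along $(a(n))$. After replacing $(a(n))$ by a subsequence, we can find clocks and asymptotically invariant sets $E_n\subset D_n$ with $\lim\mu(E_n)\ge\delta$.
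\end{lemma}

\begin{proof}
Choose finite partitions $P_l$ which together generate $\FF$, such that $P_{l+1}$ refines $P_l\vee S^{-1}P_l$. Let $G_{l,n}$ be the set of $x$ for which the $k+1$ points $S^{a_j(n)}x$ lie in the same atom of $P_l$. Passing to a subsequence, we may assume that $\mu(G_{l,n})$ has a limit $\delta_l$ for each $l$. The numbers $\delta_l$ decrease to some $\delta'\ge\delta$. Let $l(n)\to\infty$ so slowly that $\mu(G_{l(n),n})$ and $\mu(G_{l(n)+1,n})$ both tend to $\delta'$, and put $G_n:=G_{l(n),n}$. Since
$$G_{l+1,n}\subset G_{l,n}\cap S^{-1}G_{l,n},$$
the sets $G_n$ are asymptotically invariant. An $\FF$-measurable function $h\colon X\to\ZZ$ agrees, off a set of arbitrarily small measure, with a function measurable with respect to some $P_l$. Hence, for every $j$,
\begin{equation}\label{eq:return}
\mu\bigl(G_n\cap\{h\circ S^{a_j(n)}\ne h\}\bigr)\longrightarrow0 .
\end{equation}

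We now choose indices $i_1<i_2<\cdots$ and $\FF$-measurable clocks by induction. Suppose that $h_0,\dots,h_{n-1}$ are known. By \eqref{eq:return} we can choose $i_n$ such that, on $G_{i_n}$ minus a set of measure at most $2^{-n}$, we have $h_m\circ S^{a_j(i_n)}=h_m$ for all $m<n$ and all $j$. We also make $a_k(i_n)$ increase with $n$. As $\FF$ is nonatomic, there is $B_n\in\FF$ with $0<\mu(B_n)<2^{-n}/a_k(i_n)$. Set
$$h_n(x):=\min\{t\ge0:\ S^{-t}x\in B_n\},$$
which is finite almost everywhere by ergodicity.

For $a\ge0$ we have $h_m(S^ax)=h_m(x)+a$ unless one of $Sx,\dots,S^ax$ lies in $B_m$. So, for the subsequence $(a(i_n))$, the second line of \eqref{eq:clock} fails on a set of measure at most $a_k(i_n)\sum_{m\ge n}\mu(B_m)\le2^{1-n}$. Thus $\mu(G_{i_n}\setminus D_n)\to0$, and we take $E_n:=G_{i_n}\cap D_n$.
\end{proof}

\subsection{The extension}

From now on the clocks are arbitrary. Above $D_n$, we want to impose one linear relation between the times $a_0(n),\dots,a_k(n)$, without creating relations between fewer distant times. For this purpose we use generic coefficients. Let
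$$\KK:=\mathbb{F}_2(c_1,\dots,c_k)$$
be the countable field of rational functions in $k$ indeterminates over $\mathbb F_2$. Put $c_0:=1$ and
$$p_n(z):=\sum_{j=0}^kc_jz^{a_j(n)},\qquad R_n:=\KK[z,z^{-1}]/(p_n).$$

\begin{lemma}\label{lem:few}
Any $k$ powers of $z$ with distinct exponents are linearly independent in $R_n$.
\end{lemma}

\begin{proof}
Otherwise $p_n$ divides a nonzero Laurent polynomial $q$ with at most $k$ terms. We may normalize $q$ to be a polynomial with constant term $1$. Its coefficients then generate a field $\KK'$ of transcendence degree at most $k-1$ over $\mathbb F_2$. The roots $\alpha$ of $p_n$ in an algebraic closure of $\KK$ are nonzero, so they are roots of $q$, and they are algebraic over $\KK'$. Since $p_n(z)=\prod_\alpha(1-z/\alpha)$, with multiplicities, $c_1,\dots,c_k$ are all algebraic over $\KK'$. This contradicts their algebraic independence.
\end{proof}

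Let $\Gamma$ be the additive group of all integer sequences indexed by $m\ge0$. For $n\ge1$, let $e_n\in\Gamma$ be the sequence equal to $1$ for $m<n$ and to $0$ for $m\ge n$. Then $e_1,\dots,e_N$ is a basis of the subgroup $\Gamma_N$ of sequences vanishing at all $m\ge N$. Put $\Gamma_\infty:=\bigcup_N\Gamma_N$. We write the elements of the group algebra $\KK[\Gamma]$ as finite linear combinations of symbols $[\gamma]$, and we let $I$ be the ideal generated by the elements
$$p_n([e_n])=\sum_{j=0}^kc_j\,[a_j(n)e_n],\qquad n\ge1 .$$

\begin{lemma}\label{lem:ideal}
\begin{enumerate}
\item An element of $\KK[\Gamma]$ belongs to $I$ if and only if its restriction to each coset of $\Gamma_\infty$ does.
\item The ideal $I$ is proper.
\item If at most $k$ elements of $\KK[\Gamma]$ are supported on distinct cosets of $\Gamma_N$ and their sum belongs to $I$, then each of them belongs to $I$.
\end{enumerate}
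\end{lemma}

\begin{proof}
As a vector space, $I$ is spanned by the elements $[\gamma]\,p_n([e_n])$, each of which is supported on one coset of $\Gamma_\infty$. This gives (1). It also shows that an element of $I$ supported on $\Gamma_\infty$ belongs, for all large $M$, to the ideal $I_M$ of $\KK[\Gamma_M]$ generated by the $p_n([e_n])$ with $n\le M$. Now
$$\KK[\Gamma_M]/I_M\ \simeq\ R_1\otimes_\KK\dots\otimes_\KK R_M\ \ne\ 0,$$
and (2) follows.

Let $g_i$ be elements as in (3). Using (1) and multiplying by some $[\gamma]$, we may assume that they all lie in $\KK[\Gamma_M]$ and that their sum lies in $I_M$, for some $M>N$. The image of $g_i$ in the tensor product has the form $g_i'\otimes u_i$, where $g_i'\in R_1\otimes\dots\otimes R_N$, and where the $u_i\in R_{N+1}\otimes\dots\otimes R_M$ are tensor products of powers of $z$, with distinct tuples of exponents. In each factor $R_n$ at most $k$ powers occur, and by Lemma~\ref{lem:few} they can be completed to a basis of $R_n$. The $u_i$ are then distinct members of the product basis. Hence $\sum_i g_i'\otimes u_i=0$ forces every $g'_i$ to vanish.
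\end{proof}

For $x\in X$ and $t\in\ZZ$, define
$$\gamma_t(x):=\bigl(t-h_m(S^tx)\bigr)_{m\ge0}\ \in\ \Gamma .$$
Directly from the definitions,
\begin{gather}
\gamma_{t+1}(x)=\gamma_t(Sx)+(1,1,1,\dots),\label{eq:equiv}\\
\gamma_{a_j(n)}(x)=\gamma_0(x)+a_j(n)e_n\qquad\text{for }x\in D_n.\label{eq:line}
\end{gather}
Let $V$ be the countable space of finitely supported sequences $\xi=(\xi_t)_{t\in\ZZ}$ with values in $\KK$. The relations imposed above $x$ form the subspace
$$V_x:=\Bigl\{\xi\in V:\ \sum_t\xi_t\,[\gamma_t(x)]\in I\Bigr\}.$$
By Lemma~\ref{lem:ideal}(1), whether a given $\xi$ belongs to $V_x$ depends only on which of the differences $\gamma_s(x)-\gamma_t(x)$, for $s,t$ in the support of $\xi$, lie in the countable group $\Gamma_\infty$, and on the values of those which do. So $\{x:\xi\in V_x\}$ is measurable.

Let $\widehat\KK$ be the compact group of characters of the discrete group $(\KK,+)$; these characters take the values $\pm1$. The dual group of $V$ is $Y:=\widehat\KK^{\ZZ}$, with the pairing $\chi_\xi(y):=\prod_ty_t(\xi_t)$. Let $\nu_x$ be the Haar probability measure of the annihilator of $V_x$ in $Y$. It is characterized by
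\begin{equation}\label{eq:haar}
\int\chi_\xi\,d\nu_x=\begin{cases}1&\text{if }\xi\in V_x,\\0&\text{otherwise,}\end{cases}
\end{equation}
so it depends measurably on $x$. Let $\sigma$ be the shift, $(\sigma y)_t=y_{t+1}$. Then $\chi_\xi\circ\sigma=\chi_{\xi'}$, where $\xi'_t=\xi_{t-1}$. By \eqref{eq:equiv}, $\xi'\in V_x$ if and only if $\xi\in V_{Sx}$. Hence $\sigma$ carries $\nu_x$ to $\nu_{Sx}$, and
$$T(x,y):=(Sx,\sigma y)$$
preserves the measure $\mu(dx)\,\nu_x(dy)$ on $X\times Y$. This is our extension.

\subsection{Relative $k$-fold mixing which is not $(k+1)$-fold}

For positive integers $\ell,N,L$, let $X(\ell,N,L)$ be the set of $x$ such that, for all $s,s'\in\{0,\dots,\ell\}$,
\begin{enumerate}
\item[(a)] if $\gamma_s(x)-\gamma_{s'}(x)$ belongs to $\Gamma_\infty$, then it belongs to $\Gamma_N$;
\item[(b)] $|h_N(S^sx)|\le L$.
\end{enumerate}

\begin{lemma}\label{lem:indep}
Suppose that $S^{t_i}x\in X(\ell,N,L)$ for $1\le i\le k$, and that $|t_i-t_{i'}|>\ell+2L$ for $i\ne i'$. Then the $k$ blocks $y|_{t_i}^{t_i+\ell}$ are independent under $\nu_x$.
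\end{lemma}

\begin{proof}
Let $\xi^i\in V$ be supported on $W_i:=\{t_i,\dots,t_i+\ell\}$. By \eqref{eq:haar}, the Fourier transform of the joint law factorizes provided that $\sum_i\xi^i\in V_x$ implies $\xi^i\in V_x$ for every $i$. So assume that $\sum_i\xi^i\in V_x$.

Fix a coset of $\Gamma_\infty$, and let $g_i$ be the restriction of $\sum_t\xi_t^i[\gamma_t(x)]$ to this coset. Then $\sum_ig_i\in I$ by Lemma~\ref{lem:ideal}(1). By (a) and \eqref{eq:equiv}, each nonzero $g_i$ is supported on a single coset of $\Gamma_N$. These cosets are distinct. Indeed, if $t\in W_i$, $t'\in W_{i'}$ and $\gamma_t(x)-\gamma_{t'}(x)\in\Gamma_N$, then the coordinate of index $N$ and (b) give
$$|t-t'|=|h_N(S^tx)-h_N(S^{t'}x)|\le2L,$$
so that $i=i'$. By Lemma~\ref{lem:ideal}(3), each $g_i$ lies in $I$. Summing over the cosets of $\Gamma_\infty$, we get $\xi^i\in V_x$.
\end{proof}

\begin{prop}\label{prop:main}
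For any choice of clocks, $T$ is relatively $k$-fold mixing. The $\pm1$-valued functions $f_j(x,y):=y_0(c_j)$, $0\le j\le k$, satisfy $\EE(f_j|\HH)=0$ and
$$\EE\Bigl(\prod_{j=0}^kf_j\circ T^{a_j(n)}\Bigm|\HH\Bigr)=1\quad\text{on }D_n .$$
In particular, if $\limsup\mu(D_n)>0$, then $T$ is not relatively $(k+1)$-fold mixing.
\end{prop}

\begin{proof}
By approximation and a common translation of time, it suffices to prove \eqref{eq:mix} for bounded functions of $(x,y|_0^\ell)$. Given $\eta>0$, choose first $N$ and then $L$ so large that $\mu(X(\ell,N,L))>1-\eta$. When the gaps between the $t_i$ exceed $\ell+2L$, Lemma~\ref{lem:indep} shows that the difference in \eqref{eq:mix} vanishes outside a set of measure $k\eta$.

The element $c_j[\gamma_0(x)]$ is invertible, so it is not in the proper ideal $I$. By \eqref{eq:haar}, $\EE(f_j|\HH)=0$. For $x\in D_n$, \eqref{eq:line} gives
$$\sum_{j=0}^kc_j\,[\gamma_{a_j(n)}(x)]=[\gamma_0(x)]\,p_n([e_n])\in I,$$
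and we conclude by \eqref{eq:haar} again.
\end{proof}

Lemma~\ref{lem:clocks} and Proposition~\ref{prop:main} prove Theorem~\ref{thm:char}(3).

Suppose now that an aperiodic factor $\FF$ is $\delta$-rigid along pairs $(0,b(n))$. For $A\in\FF$, put $A_0:=A$ and $A_j:=A_{j-1}\cap S^{-b(n_j)}A_{j-1}$ for $1\le j\le k$. Then
$$A_k\subset A\cap S^{-b(n_1)}A\cap\dots\cap S^{-b(n_k)}A .$$
Given $n$, we can choose $n_1,\dots,n_k$ successively so that the gaps of $(0,b(n_1),\dots,b(n_k))$ exceed $n$, and so that $\mu(A_k)\ge\delta^k\mu(A)-1/n$ for the first $n$ sets $A$ of a fixed dense sequence in $\FF$. Thus $\FF$ is $\delta^k$-rigid along a spreading sequence of $(k+1)$-tuples. This proves Theorem~\ref{thm:exist}, and the ``if'' parts of Theorem~\ref{thm:char}(1) and (2).

When $\delta=1$ one may also take $a_j(n)=j\,b(n)$. So over a rigid aperiodic base, failure with weight $1$ can be obtained along arithmetic progressions.

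\section{Maximal failure forces rigidity}\label{sec:converse}

Let $T$ be any relatively $k$-fold mixing extension of $S$, and let $f_j$, $a(n)$, $E_n$, $\delta$ be as in Definition~\ref{def:max}. We construct an aperiodic factor of $S$ which is $\delta^2$-rigid along a spreading sequence of pairs. This will complete the proof of Theorem~\ref{thm:char}.

\subsection{A partially rigid factor}

Both $(E_n)$ and $E_n':=S^{a_1(n)}E_n$ are asymptotically invariant. Every weak limit point of their indicator functions is invariant, hence constant. Therefore
\begin{equation}\label{eq:weak}
1_{E_n}\to\delta\quad\text{and}\quad1_{E'_n}\to\delta\qquad\text{weakly in }L^2 .
\end{equation}
For uniformly bounded sequences of functions, write $u_n\approx v_n$ if $\int_{E_n}|u_n-v_n|\,d\mu\to0$. This relation is preserved by products, complex conjugation and conditional expectation on $\HH$. By asymptotic invariance, it is also preserved by composition with $T^{\pm1}$.

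For a function $g$ of modulus one and a finitely supported sequence of integers $\xi=(\xi_t)_{t\in\ZZ}$, set $g^\xi:=\prod_t(g\circ T^t)^{\xi_t}$. Define
$$\rho_j^\xi:=\bigl|\EE(f_j^\xi|\HH)\bigr| .$$

\begin{lemma}\label{lem:01}
For every $\xi$, the functions $\rho_0^\xi$ and $\rho_1^\xi$ are indicator functions, and $\rho_0^\xi\approx\rho_1^\xi\circ S^{a_1(n)}$.
\end{lemma}

\begin{proof}
Let $F_n:=\prod_jf_j\circ T^{a_j(n)}$, and write $\EE(F_n|\HH)=\theta_n|\EE(F_n|\HH)|$, where $\theta_n$ is $\HH$-measurable and has modulus one. Then $\EE(|F_n-\theta_n|^2|\HH)=2-2|\EE(F_n|\HH)|$, so $F_n\approx\theta_n$. It follows that $F_n^\xi\approx\theta_n^\xi$. In other words, for each $i$,
$$f_i^\xi\circ T^{a_i(n)}\ \approx\ \theta_n^\xi\prod_{j\ne i}\overline{f_j^\xi}\circ T^{a_j(n)} .$$
The product has $k$ terms. Conditioning on $\HH$ and using relative $k$-fold mixing, we see that the functions $u_{j,n}:=\rho_j^\xi\circ S^{a_j(n)}$ satisfy $u_{i,n}\approx\prod_{j\ne i}u_{j,n}$.

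Consider a point of $[0,1]^{k+1}$ satisfying $u_i=\prod_{j\ne i}u_j$ for all $i$. Then $u_i\le u_j$ for all $i,j$, so the coordinates have a common value $u$. Moreover $u=u^k$, so $u\in\{0,1\}$. By compactness of the cube, we deduce that
$$u_{0,n}\approx u_{1,n},\qquad u_{0,n}(1-u_{0,n})\approx0,\qquad u_{1,n}(1-u_{1,n})\approx0 .$$
By \eqref{eq:weak}, the last two relations say that $\delta\int\rho_j^\xi(1-\rho_j^\xi)\,d\mu=0$ for $j=0,1$.
\end{proof}

The sets $A_\xi:=\{\rho_0^\xi=1\}$ are permuted by $S$. Let $\FF_0$ be the countable algebra they generate, and $\FF$ the corresponding factor. By Lemma~\ref{lem:01}, for each $A\in\FF_0$ there is $A'\in\HH$ such that
$$\eta_n:=\mu\bigl(E'_n\cap(S^{a_1(n)}A\,\triangle\,A')\bigr)\longrightarrow0 .$$
In particular $\mu(E_n\cap A)-\mu(E_n'\cap A')\to0$, so $\mu(A')=\mu(A)$ by \eqref{eq:weak}. Furthermore,
$$\mu\bigl(S^{a_1(n)}A\cap S^{a_1(m)}A\bigr)\ \ge\ \mu(A'\cap E_n'\cap E_m')-\eta_n-\eta_m .$$
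By \eqref{eq:weak}, the right-hand side tends to $\delta^2\mu(A)$ when first $m\to\infty$ and then $n\to\infty$. A diagonal choice of $m=m(n)$ gives integers $b(n)=a_1(m(n))-a_1(n)\to\infty$ with
$$\liminf_n\mu(A\cap S^{-b(n)}A)\ge\delta^2\mu(A)$$
for all $A\in\FF_0$. By approximation this holds for all $A\in\FF$.

\subsection{The factor is aperiodic}

We use three classical facts.
\begin{itemize}
\item An ergodic automorphism of a compact metrizable abelian group, with Haar measure, has completely positive entropy (Rokhlin \cite{Rok}).
\item A factor of completely positive entropy is independent of every factor of zero entropy.
\item For a finite partition $P$ and an automorphism $U$, the tail $\sigma$-algebra $\bigcap_s\bigvee_{t\ge s}U^{-t}P$ is contained in the Pinsker factor of $U$.
\end{itemize}
For the last two, see for instance \cite{Parry}.

Let $\widetilde T$ be the relatively independent square of $T$ over $\HH$, with measure $\tilde\mu$. For a bounded function $g$, put $\tilde g:=g\otimes\bar g$, so that
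\begin{equation}\label{eq:square}
\EE(\tilde g|\HH)=|\EE(g|\HH)|^2 .
\end{equation}

Suppose that $\FF$ is finite. Then some power $S^d$, $d\ge1$, fixes each of its atoms. Let $C$ be an atom and $J:=\{\xi:C\subset A_\xi\}$. By \eqref{eq:square}, the mean of $\tilde f_0^{\,\xi}$ under $\tilde\mu(\,\cdot\,|C)$ is $1_J(\xi)$. So $J$ is the group of those $\xi$ for which $\tilde f_0^{\,\xi}=1$ almost surely on $C$. Consequently, the law of the process $(\tilde f_0\circ\widetilde T^t)_{t\in\ZZ}$ under $\tilde\mu(\,\cdot\,|C)$ is the Haar measure of the annihilator $J^\perp\subset\mathbb T^{\ZZ}$. The $d$-th power of the shift is an automorphism of this compact group. It is mixing, since relative twofold mixing gives, for all $\xi$ and $\zeta$,
$$\int_C\tilde f_0^{\,\xi}\cdot\tilde f_0^{\,\zeta}\circ\widetilde T^{dt}\,d\tilde\mu=\int_C\bigl|\EE(f_0^\xi\cdot f_0^\zeta\circ T^{dt}|\HH)\bigr|^2d\mu\ \xrightarrow[t\to\infty]{}\ \mu(C)\,1_J(\xi)1_J(\zeta).$$

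Let $\Pi$ be the Pinsker factor of $\widetilde T$. It contains $\FF$, and its trace on $C$ has zero entropy for $\widetilde T^d$. By the first two facts, $\tilde f_0$ is independent of $\Pi$ under $\tilde\mu(\,\cdot\,|C)$. Its mean on $C$ is zero, because $\EE(f_0|\HH)=0$. As $C$ was arbitrary, $\EE(\tilde f_0|\Pi)=0$.

By the third fact and the reverse martingale theorem,
$$\int\tilde f_0\cdot\prod_{j=1}^kg_j\circ\widetilde T^{a_j(n)}\,d\tilde\mu\longrightarrow0$$
whenever $g_1,\dots,g_k$ take finitely many values. By uniform approximation this also holds for $g_j=\tilde f_j$. But for this choice the integral equals $\int|\EE(F_n|\HH)|^2d\mu$, whose lower limit is at least $\delta$. This contradiction shows that $\FF$ is aperiodic, and Theorem~\ref{thm:char} is proved.

\section{Two constructions without rigidity}

By Section~\ref{sec:constr}, it is enough in each case to find suitable clocks.

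\subsection{An almost mixing base}

We prove Theorem~\ref{thm:poisson}. Fix an integer $r\ge\max(k+1,1/\varepsilon)$, and set
$$W:=\{2^i-1:\ 0\le i<r\},\qquad q:=2^{r+2}.$$
Each nonzero element of $W-W$ is a difference of two elements of $W$ in exactly one way. We also note that
\begin{equation}\label{eq:digits}
\Bigl|\sum_{1\le n<N}\epsilon_nq^n\Bigr|\le\frac{q^N}2\qquad\text{whenever all }|\epsilon_n|\le2^r .
\end{equation}
In particular, an integer has at most one finite \emph{expansion} $\sum_{n\ge1}\epsilon_nq^n$ with digits $\epsilon_n\in W-W$.

Let $B$ be the space of sequences $w=(w_n)_{n\ge1}$ in $W$, with the uniform product probability, and let $\tau$ be the odometer on $B$. Let $(\Omega,\lambda,R)$ be the $\sigma$-finite Kakutani skyscraper over $\tau$ with return time $\sum_n((\tau w)_n-w_n)q^n$, which is positive by \eqref{eq:digits}. For almost every $w\in B$, and for $w'\in B$, we have $R^tw=w'$ if and only if $w'$ differs from $w$ in finitely many places and $t=\sum_n(w_n'-w_n)q^n$. Hence $\lambda(B\cap R^{-t}B)$ equals $r^{-p}$ if $t$ has an expansion with $p$ nonzero digits, and equals $0$ if $t$ has no expansion.

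\begin{lemma}\label{lem:limits}
Let $U$ be the Koopman operator of $R$. If $t_i\to\infty$ and $U^{t_i}\to Q$ weakly, then $\|Q\|\le1/r$.
\end{lemma}

\begin{proof}
The indicator functions of the sets $R^sC$, where $s\in\ZZ$ and $C\subset B$ is a cylinder, span a dense subspace of $L^2(\lambda)$. So if $Q\ne0$, there is an integer $s_0$ such that, for large $i$, $t_i+s_0$ has an expansion with a bounded number of nonzero digits. Along a subsequence we can then write $t_i=s_1+u_i$, where $s_1$ is fixed and $u_i$ has an expansion with exactly $p\ge1$ nonzero digits, whose positions all tend to infinity.

Fix an integer $s$ and cylinders $C,C'$. If $u_i+s$ has an expansion, then by \eqref{eq:digits} its digits agree with those of $u_i$ beyond a position depending only on $s$. Thus, for large $i$, $u_i+s$ has an expansion if and only if $s$ has one, and it is then obtained by juxtaposing those of $s$ and $u_i$. By independence of the coordinates of $w$,
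$$\lambda(C\cap R^{-(u_i+s)}C')=r^{-p}\,\lambda(C\cap R^{-s}C')$$
for large $i$. Hence $Q=r^{-p}U^{s_1}$.
\end{proof}

Let $S$ be the Poisson suspension of $R$: a point $x$ is a Poisson configuration in $\Omega$ with intensity $\lambda$, and $S$ moves each of its particles by $R$. On functions of mean zero, the Koopman operator of $S$ is the direct sum of the symmetric tensor powers $U^{\odot d}$, $d\ge1$. By Lemma~\ref{lem:limits}, the weak limits of its powers have norm at most $1/r$. This gives \eqref{eq:eps}, and shows that $S$ is ergodic and has no nontrivial rigid factor.

Every weak limit of off-diagonal self-joinings of an ergodic Poisson suspension is ergodic \cite{DFLP}. Suppose that a factor $\FF$ is $\delta$-rigid along $(0,b(n))$, and let $\kappa$ be a limit point of the laws of $(x,S^{b(n)}x)$. The pairs which have the same image in the factor $\FF$ form an invariant set of $\kappa$-measure at least $\delta$. This set must have measure $1$. So $\FF$ is rigid, hence trivial.

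It remains to define the clocks. Put $a_j(n):=(2^j-1)q^n$. If the configuration $x$ has exactly one particle $w$ in $B$, set
$$h_m(x):=\sum_{1\le n\le m}w_nq^n ,$$
and set $h_m(x):=0$ otherwise. Consider the event that $x$ has exactly one particle in $\bigcup_{j=0}^kR^{-a_j(n)}B$, and that this particle is a point $w\in B$ with $w_n=0$. Its probability is at least $e^{-(k+1)}/r$. On this event, the only particle of $S^{a_j(n)}x$ in $B$ is $w$ with its $n$-th coordinate replaced by $2^j-1$. So \eqref{eq:clock} holds, and $\mu(D_n)\ge e^{-(k+1)}/r$ for all $n$. Proposition~\ref{prop:main} completes the proof of Theorem~\ref{thm:poisson}.

\subsection{An arbitrary aperiodic base}

We prove Theorem~\ref{thm:as}, taking $a_j(n):=jn$. We first construct, up to null sets, sets $X=X_0\supset X_1\supset\cdots$ and positive integer-valued functions $n_l$ on $X_l$, with $n_0=1$, such that for $l\ge1$:
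\begin{itemize}
\item the progressions $\{S^{jn_l(x)}x:0\le j\le k\}$, $x\in X_l$, partition $X_{l-1}$;
\item the functions $n_0,\dots,n_{l-1}$ are constant on each of these progressions;
\item $n_l\ge2(k+1)\,n_{l-1}$ on $X_l$.
\end{itemize}
To pass from $l-1$ to $l$, split $X_{l-1}$ into countably many pieces according to the values of $n_0,\dots,n_{l-1}$. By Furstenberg's multiple recurrence theorem \cite{Fur}, every set $A$ of positive measure satisfies $\mu(\bigcap_{j=0}^kS^{-jn}A)>0$ for infinitely many $n$. By aperiodicity, $A$ then contains disjoint sets $C,S^nC,\dots,S^{kn}C$ of positive measure, with $n$ as large as we wish. In each piece, a maximal disjoint family of such towers with $n\ge2(k+1)n_{l-1}$ therefore covers almost all of the piece. We let $X_l$ be the union of the bases $C$, and $n_l$ the corresponding step $n$.

For almost every $x$ and every $l$, we obtain a unique representation
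$$x=S^{j_1n_1+\dots+j_ln_l}x_l,\qquad x_l\in X_l,\quad n_i=n_i(x_l),\quad 0\le j_i\le k .$$
The \emph{steps} $n_i$ and the \emph{digits} $j_i$ of $x$ do not depend on $l\ge i$. The point $x_l$ has the same sequence of steps as $x$, and the same digits beyond the $l$-th. The set where $j_1,\dots,j_l$ take prescribed values has the same measure as $X_l$, so the digits are independent and uniformly distributed. By induction on $l$,
\begin{equation}\label{eq:growth}
k\sum_{1\le i<l}n_i\le\frac{n_l}2,\qquad k\sum_{1\le i\le l}n_i\le(k+1)\,n_l .
\end{equation}
Define the clocks by
$$h_m(x):=\sum_{l\ge1:\ n_l\le m}j_ln_l .$$
If $j_l=0$, then for $0\le j\le k$ the point $S^{jn_l}x$ has the same steps and digits as $x$, except that its $l$-th digit is $j$. Hence $x\in D_{n_l}$. So almost every $x$ lies in infinitely many of the sets $D_n$, and Proposition~\ref{prop:main} gives assertion (2).

For assertion (1), by Lemma~\ref{lem:indep} it suffices to show that $X(\ell,N,L)$ has full measure for $N:=2\ell$ and $L:=(k+1)N$. Condition (b) follows from \eqref{eq:growth}. For condition (a), let $s\ne s'$ in $\{0,\dots,\ell\}$ satisfy $\gamma_s(x)-\gamma_{s'}(x)\in\Gamma_\infty$, and put $v:=S^sx$, $v':=S^{s'}x$. For large $m$ we have $S^{-h_m(v)}v=S^{-h_m(v')}v'$. So $v$ and $v'$ have the same steps, their digits $j_i$ and $j'_i$ eventually agree, and
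$$s-s'=\sum_i(j_i-j_i')\,n_i .$$
If $l$ is the last index with $j_l\ne j_l'$, then \eqref{eq:growth} gives $\ell\ge|s-s'|\ge n_l/2$, that is, $n_l\le N$. Hence $h_m(v)-h_m(v')=s-s'$ for all $m\ge N$. This means that $\gamma_s(x)-\gamma_{s'}(x)\in\Gamma_N$, and Theorem~\ref{thm:as} is proved.

\section{Comments and questions}\label{sec:comments}

\subsection*{Earlier constructions}

The idea of imposing one linear relation at each scale, at positions read from the base, is de la Rue's \cite{dlR04}. It is a one-dimensional counterpart of Ledrappier's example \cite{Led}. Hierarchical parity constructions of stationary processes with independent $N$-tuples were also given by Bradley and Pruss \cite{BP}. The new ingredients in Section~\ref{sec:constr} are the clocks, which remove the need for a cutting and stacking description of the base, and the generic coefficients, which allow arbitrary tuples of times and overlapping relations.

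The second half of Section~\ref{sec:converse} follows two ideas presented in \cite{dlR06}: Thouvenot's reduction of multiple mixing to the Pinsker factor, and the principle that a stationary three-dot rule forces periodicity or positive entropy. The skyscraper used for Theorem~\ref{thm:poisson} is a variant of the Hajian--Kakutani transformation; for Poisson suspensions of Sidon-type rank-one maps, see Ryzhikov \cite{Ryz}.

\subsection*{Mixing bases}

The main theorem of \cite{OAI} states that every mixing automorphism of a probability space is mixing of all orders. It implies that, over a mixing base, a relatively twofold mixing extension $T$ is relatively mixing of all orders. Indeed, the relative square $\widetilde T$ is again relatively twofold mixing, as one checks on product functions. It is therefore mixing, hence mixing of all orders. If $\EE(g_i|\HH)=0$ for some $i$, then \eqref{eq:square} gives
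$$\Bigl\|\EE\Bigl(\prod_ig_i\circ T^{t_i}\Bigm|\HH\Bigr)\Bigr\|_2^2=\int\prod_i\tilde g_i\circ\widetilde T^{t_i}\,d\tilde\mu\longrightarrow\prod_i\|\EE(g_i|\HH)\|_2^2=0,$$
and \eqref{eq:mix} follows by multilinearity. So the answer to the question of \cite{dlR04} on mixing bases depends on the definition. It is negative for convergence in probability, by \cite{OAI}, and positive for Rahe's definition, by Theorem~\ref{thm:as}.

\subsection*{Which bases remain?}

Theorem~\ref{thm:char} determines the bases over which a maximal failure is possible. We have not determined all the bases over which relative $k$-fold mixing fails to imply relative $(k+1)$-fold mixing. By Theorem~\ref{thm:poisson} they form a strictly larger class. Is the sufficient condition of Proposition~\ref{prop:main}, the existence of clocks with $\limsup\mu(D_n)>0$, also necessary? Is there a weakly mixing, non-mixing base over which relative twofold mixing implies relative mixing of all orders?

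\end{document}
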